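# Fixed paths suffice: a short proof of the Mathieu–Picco bound for the Random Energy Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Mathieu and Picco says that, for $\beta\le\beta_c$, the Metropolis dynamics of the Random Energy Model reaches equilibrium from the uniform law by time $e^{\beta^2N+o(N)}$. We give a short, elementary proof. It joins each pair of configurations by one deterministic path and discards the pairs whose path is unsuitable. The original statement allows an exceptional set of environments of probability $e^{-cN}$ for every $c>0$. We prove it for $c\le(\beta_c^2-\beta^2)^2/(8\beta^2)$ and show that it is false for every larger $c$. The almost sure bound holds for all $\beta\le\beta_c$. We also prove that the exponent $\beta^2$ is sharp, as Mathieu and Picco conjectured.

## 1. Introduction

### The model

Let $V=\{-1,1\}^N$, and let $(\xi_x)_{x\in V}$ be independent standard Gaussians under $\mathbb P$. The energy of $x$ is $H(x)=-\sqrt N\xi_x$. For $\beta\ge0$, put
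$$
b=\beta\sqrt N,\qquad w_x=e^{b\xi_x},\qquad Z=\sum_x w_x,\qquad \pi(x)=w_x/Z .
$$
The critical inverse temperature is $\beta_c=\sqrt{2\log2}$.

The Metropolis chain jumps from $x$ to each neighbour $y$ at rate $N^{-1}\min(1,w_y/w_x)$. It is reversible for $\pi$. Let $P_t$ be its semigroup and $\eta$ the uniform law on $V$. The total variation distance
$$
d(t)=\max_{A\subset V}|\eta P_t(A)-\pi(A)|
$$
is nonincreasing in $t$. For $0<\varepsilon<1$ and $c>0$, define
$$
\tau_N(\varepsilon)=\inf\{t:d(t)\le\varepsilon\},\qquad
T_N(\varepsilon,c)=\inf\{t:\mathbb P(d(t)>\varepsilon)\le e^{-cN}\}.
$$

### Previous results

Fontes, Isopi, Kohayakawa and Picco [3] proved that the spectral gap is $e^{-\beta\beta_cN+o(N)}$ almost surely. This gives $\limsup N^{-1}\log\tau_N\le\beta\beta_c$. Mathieu [4] obtained the bound $2\beta^2$ for $\beta\le\beta_c$. The main theorem of Mathieu and Picco [5, Theorem 4.1] asserts that
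$$
\limsup_{N\to\infty}\frac1N\log T_N(\varepsilon,c)\le\beta^2 \tag{MP}
$$
for all $\beta\le\beta_c$, $\varepsilon>0$ and $c>0$. They also give the corresponding almost sure bound on $\tau_N$, and conjecture that $\beta^2$ is sharp.

I know of no other proof of the exponent $\beta^2$. The proof in [5] uses:

- generalized Poincaré inequalities and a differential inequality for the semigroup;
- weighted path bounds for two Poincaré constants, each split into several cases;
- the environment-dependent paths of [3], whose interiors avoid high energies;
- estimates for restricted partition functions, uniform over subcubes.

Later spectral gap estimates by Černý and Wassmer [1] and by Nascimento and Fontes [6] also construct environment-dependent paths.

### Results

The quantifier "for all $c>0$" in (MP) needs a correction. Set
$$
c_*=\frac{(\beta_c^2-\beta^2)^2}{8\beta^2}\quad(c_*=\infty\text{ if }\beta=0),
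\qquad
t_N=\frac{4N^2}{\varepsilon^2}\exp\Big(\beta^2N+2\beta\sqrt{2N\log(N^4/\varepsilon)}\Big).
$$

**Theorem 1.** *Let $0\le\beta\le\beta_c$ and $0<\varepsilon<1$.*

*(a) Almost surely, $\tau_N(\varepsilon)\le t_N$ for all large $N$.*

*(b) If $0<c\le c_*$, then $T_N(\varepsilon,c)\le t_N$ for all large $N$. In particular, (MP) holds.*

*(c) If $\beta<\beta_c$, then for all large $N$,*
$$
\mathbb P\big(d(t_N)>\varepsilon\ \big|\ \min_x H(x)\ge-\beta_cN\big)\le4e^{-N^2}.
$$
*Thus (MP) holds for every $c$ after conditioning on this event, whose probability tends to one.*

*One may take $\varepsilon=\varepsilon_N=e^{-o(N)}$ in (a) and (c), and in (b) when $c<c_*$.*

**Theorem 2.** *Let $0<\beta\le\beta_c$ and $0<\varepsilon<1$.*

*(a) If $\gamma<\beta^2$, then $d(e^{\gamma N})\to1$ almost surely. Hence $N^{-1}\log\tau_N(\varepsilon)\to\beta^2$ almost surely, and $N^{-1}\log T_N(\varepsilon,c)\to\beta^2$ for $0<c\le c_*$.*

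*(b) If $c>c_*$, then $\liminf N^{-1}\log T_N(\varepsilon,c)>\beta\beta_c$. In particular, (MP) is false.*

So Theorem 1(b) proves every true instance of (MP). At $\beta=\beta_c$ we have $c_*=0$, and (MP) must be replaced by the almost sure statement; see also Remark 3.

The error in [5] can be seen in its Lemma 4.6. That lemma bounds the total weight of the low-energy configurations by $e^{o(N)}\mathbb EZ$, outside probability $e^{-cN}$ for arbitrary $c$. When $c>c_*$, a single configuration violates this bound with probability greater than $e^{-cN}$.

### What is simpler

Our proof uses none of the four ingredients listed above. A spectral gap bound needs a good path for every pair of sites. Total variation involves only bounded test functions, so any set of pairs of small $\eta\otimes\pi$ measure can be discarded. For the remaining pairs, the ordinary coordinate-by-coordinate paths work.

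The proof then consists of Cauchy–Schwarz, a first moment and Chernoff's bound. It also reduces the error term in the exponent from $O(N^{3/4}(\log N)^{1/4})$ in [5] to $O(\sqrt{N\log N})$, for fixed or polynomially small $\varepsilon$.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is needed only for Theorem 2.

Several ideas are borrowed. The path method is classical [2]. The two energy cutoffs and the bound $\mathcal E(P_tf)=O(1/t)$ appear in [5]. Paying an additive error for bounded functions is the idea behind weak Poincaré inequalities [7]. Section 4 conditions on everything except the depths of isolated traps, a device used in [1].

## 2. A deterministic inequality

Join $x$ to $y$ by the path $\gamma_{xy}$ through the sites
$$
(y_1,\dots,y_k,x_{k+1},\dots,x_N),\qquad k=0,\dots,N.
$$
It has at most $N$ edges. Counting free coordinates gives two facts.

- **(P1)** For each $k$, a given site is the $k$-th site of this list for exactly $2^N$ pairs $(x,y)$.
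- **(P2)** A given unoriented edge lies on $\gamma_{xy}$ for exactly $2^N$ pairs $(x,y)$.

For (P2), an edge in direction $k$ prescribes $y_i$ for $i<k$ and $x_i$ for $i>k$, and requires $x_k\ne y_k$.

Fix $u>0$. Call a site $x$ a *barrier* if $\xi_x<-u$, and *deep* if $\xi_x>b+u$. Call a pair $(x,y)$ *bad* if $y$ is deep or if $\gamma_{xy}$ contains a barrier, endpoints included. Other pairs are *good*. Put
$$
S=2^{-N}\sum_{(x,y)\text{ bad}}w_y,
$$
so that $S/Z$ is the $\eta\otimes\pi$ measure of the bad pairs.

**Lemma 3.** *For every environment and every $t>0$,*
$$
d(t)\le D(t):=\sup_{0\le f\le1}\eta\big(|P_tf-\pi(f)|\big)\le\frac{Ne^{b^2/2+bu}}{\sqrt t}+\frac SZ .
$$

*Proof.* The first inequality follows by taking $f$ to be an indicator.

Let $0\le f\le1$ and $g=P_tf$. Then $0\le g\le1$ and $\pi(g)=\pi(f)$. Expand $f$ in eigenfunctions of the generator and use $\lambda e^{-2\lambda t}\le1/t$. This bounds the Dirichlet form:
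$$
\mathcal E(g)=\frac1{NZ}\sum_{\text{edges }\{z,z'\}}\min(w_z,w_{z'})\,(g(z)-g(z'))^2\le\frac{\pi(f^2)}t\le\frac1t .
$$

If $(x,y)$ is good, then $w_y\le e^{b^2+bu}$, and every weight on $\gamma_{xy}$ is at least $e^{-bu}$. Cauchy–Schwarz along the path gives
$$
\pi(y)(g(x)-g(y))^2\le\frac{Ne^{b^2+2bu}}Z\sum_{\{z,z'\}\in\gamma_{xy}}\min(w_z,w_{z'})\,(g(z)-g(z'))^2 .
$$
Multiply by $\eta(x)=2^{-N}$ and sum over good pairs. By (P2),
$$
\sum_{(x,y)\text{ good}}\eta(x)\pi(y)(g(x)-g(y))^2\le N^2e^{b^2+2bu}\,\mathcal E(g)\le\frac{N^2e^{b^2+2bu}}t. \tag{1}
$$
Finally,
$$
\eta(|g-\pi(g)|)\le\sum_{x,y}\eta(x)\pi(y)|g(x)-g(y)|.
$$
By Cauchy–Schwarz, the good pairs contribute at most the square root of (1). The bad pairs contribute at most $S/Z$. ∎

If $\beta=0$, choose $u>\max_x|\xi_x|$. Then $S=0$ and $d(t)\le N/\sqrt t$, which proves Theorem 1 in this case. From now on, $0<\beta\le\beta_c$ and $N$ is large.

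## 3. Proof of Theorem 1

### Two standard facts

Write $\Psi(s)=\mathbb P(\xi_x>s)$. For $s>0$ we have $\Psi(s)\le\min(1,1/s)\,e^{-s^2/2}$. Completing the square gives, for all real $s$,
$$
\mathbb E[w_x;\ \xi_x>b+s]=e^{b^2/2}\Psi(s),\qquad m:=\mathbb EZ=2^Ne^{b^2/2}. \tag{2}
$$

We use Chernoff's bound in the following form. If $Y$ is a sum of independent variables with values in $[0,M]$, and $\mu=\mathbb EY$, then
$$
\mathbb P(Y>2\mu+N^2M)\le e^{-N^2},\qquad \mathbb P(Y<\mu/2-N^2M)\le e^{-N^2}. \tag{3}
$$
Indeed, $e^v\le1+2v$ and $e^{-v}\le1-v/2$ on $[0,1]$. Hence $\mathbb Ee^{Y/M}\le e^{2\mu/M}$ and $\mathbb Ee^{-Y/M}\le e^{-\mu/(2M)}$, and Markov's inequality gives (3).

### Part (a)

We first show that
$$
\mathbb P(Z<m/5)\le e^{-N^2}. \tag{4}
$$
Let $Y\le Z$ be the sum of those weights that are at most $m/N^3$. Since $\beta\le\beta_c$, we have $m\ge e^{b^2}$. So $Y$ includes every site with $\xi_x\le b-3(\log N)/b$. By (2), $\mathbb EY\ge(\frac12-o(1))m$. Now (3), with $M=m/N^3$, gives (4).

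Next we compute the first moment of $S$. A pair $(x,y)$ is bad for one of at most $N+2$ reasons: $y$ is deep, or a specified site of $\gamma_{xy}$ is a barrier. Each reason contributes at most $e^{b^2/2}\Psi(u)$ to $\mathbb E[w_y;\ (x,y)\text{ bad}]$. This follows from (2) when $y$ is deep, from independence when the barrier is not $y$, and from $w_y\le1$ when the barrier is $y$. Therefore
$$
\mathbb ES\le(N+2)\Psi(u)\,m. \tag{5}
$$

Now choose
$$
q=\varepsilon/N^4,\qquad u=\sqrt{2\log(1/q)},
$$
where $\varepsilon=e^{-o(N)}$ may depend on $N$. Then $\Psi(u)\le q$, and Lemma 3 reads $d(t_N)\le\varepsilon/2+S/Z$. Hence
$$
d(t_N)\le\varepsilon\quad\text{whenever}\quad Z\ge m/5\ \text{ and }\ S\le\varepsilon m/10. \tag{6}
$$
By (4), (5) and Markov's inequality,
$$
\mathbb P(d(t_N)>\varepsilon)\le e^{-N^2}+10(N+2)/N^4 .
$$
The Borel–Cantelli lemma proves (a).

### Parts (b) and (c)

Here $\beta<\beta_c$, so $c_*>0$. Keep the same $q$ and $u$. We replace Markov's inequality by (3), after conditioning on the set $B$ of barriers.

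By (3) with $M=1$, we have $|B|\le3q2^N$ outside probability $e^{-N^2}$. Condition on such a set $B$. Let $\phi(y)$ be the fraction of sites $x$ for which $\gamma_{xy}$ meets $B$. By (P1), $\sum_y\phi(y)\le(N+1)|B|$. Moreover,
$$
S=\sum_y w_y\max\big(\phi(y),\mathbf 1_{\{y\text{ deep}\}}\big),
$$
and the terms of this sum are independent given $B$.

If $y\in B$, then $w_y\le1$ and $y$ is not deep. If $y\notin B$, then $\xi_y$ is conditioned on an event of probability at least $1/2$. So (2) gives
$$
\mathbb E[S\mid B]\le2e^{b^2/2}\sum_y(\phi(y)+q)\le(6N+8)\,qm .
$$
Apply (3), with $M=qm$, to the terms of $S$ multiplied by $\mathbf 1_{\{w_y\le qm\}}$. Outside conditional probability $e^{-N^2}$,
$$
S\le W+(N^2+12N+16)\,qm\le W+\frac{\varepsilon m}{20},
\qquad\text{where } W=\sum_yw_y\mathbf 1_{\{w_y>qm\}} .
$$
With (4) and (6), this yields
$$
\mathbb P\big(d(t_N)>\varepsilon,\ W\le\varepsilon m/20\big)\le3e^{-N^2}. \tag{7}
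$$

It remains to control $W$. Put $a_*=(\beta^2+\beta_c^2)/(2\beta)$. Then
$$
m=e^{\beta a_*N},\qquad c_*=(a_*^2-\beta_c^2)/2,\qquad a_*>\beta_c>1 .
$$

On the event $\min_x H(x)\ge-\beta_cN$, all weights are at most $e^{\beta\beta_cN}<qm$, so $W=0$. This event has probability at least $1-2^N\Psi(\beta_c\sqrt N)\ge1-N^{-1/2}$. Thus (7) proves (c).

For (b), let $r=e^{-o(N)}$. The Gaussian tail bound gives
$$
p(r):=2^N\,\mathbb P(w_x>rm)=2^N\Psi\Big(a_*\sqrt N+\frac{\log r}b\Big)\le N^{-1/2}\,r^{-a_*/\beta}\,e^{-c_*N}.
$$
If $W>\varepsilon m/20$, then either one weight exceeds $\varepsilon m/20$ or two weights exceed $qm$. By (7),
$$
\mathbb P(d(t_N)>\varepsilon)\le3e^{-N^2}+p(\varepsilon/20)+p(q)^2 .
$$
The right side is at most $e^{-c_*N+o(N)}$, and it is $o(e^{-c_*N})$ when $\varepsilon$ is fixed. This proves (b), including the endpoint $c=c_*$. ∎

### Remarks

**1. Small $\varepsilon$.** The choices $\varepsilon=N^{-\delta}$ and $\varepsilon=\exp(-N^{1/4}(\log N)^{3/4})$ recover Corollary 4.3 of [5], and its Theorem 4.2 for $c<c_*$, with smaller error terms.

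**2. The environment seen from the particle.** Lemma 3, (4) and (5) give
$$
\mathbb ED(t_N)\le\varepsilon/2+5(N+2)q+e^{-N^2}\le\varepsilon
$$
for all $0<\beta\le\beta_c$. Let $f(x)$ be a fixed $[0,1]$-valued function evaluated at the environment translated by $x$. By translation invariance, $\mathbb E|P_tf(x)-\pi(f)|$ does not depend on $x$, so it is at most $\mathbb ED(t)$. This recovers Theorems 5.5 and 5.6 of [5].

**3. A bound for every $c$.** In the proof of (a), take instead $u=\sqrt{2c'N}$ with $c'>c$, and let $c'\downarrow c$. This gives
$$
\limsup_{N\to\infty} N^{-1}\log T_N(\varepsilon,c)\le\beta^2+2\beta\sqrt{2c}
$$
for all $c>0$ and $\beta\le\beta_c$. So at $\beta=\beta_c$, (MP) holds in the limit $c\downarrow0$.

## 4. Proof of Theorem 2

Both parts rest on one observation: the chain cannot detect the depth of an isolated trap before falling into it.

Fix $0<\delta<a$, and let
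$$
A=\{x:\ \xi_x>a\sqrt N,\ \text{ and }\ \xi_y\le\delta\sqrt N\text{ for every neighbour }y\text{ of }x\}.
$$
Let $\mathcal F$ be the $\sigma$-field generated by $A$ and $(\xi_x)_{x\notin A}$. Let $h$ be the law of the first site of $A$ visited by the chain started from $\eta$, with $h=0$ if $A$ is empty.

**Lemma 4.** *Given $\mathcal F$, the variables $(\xi_x)_{x\in A}$ are independent standard Gaussians conditioned to exceed $a\sqrt N$. The measure $h$ is $\mathcal F$-measurable. In every environment, for all $A'\subset A$ and $t>0$,*
$$
d(t)\ge\pi(A')-h(A')-te^{-\beta(a-\delta)N}. \tag{8}
$$

*Proof.* Replacing the values on $A$ by any other values above $a\sqrt N$ leaves $A$ unchanged. This proves the first assertion.

Every jump from outside $A$ to a neighbouring site of $A$ has rate $1/N$. So all rates from sites outside $A$ are $\mathcal F$-measurable, and hence so is $h$.

To be in $A'$ at time $t$, the chain must either first visit $A$ at a site of $A'$, or leave the first site it visits in $A$ within time $t$ of arriving. The total jump rate from a site of $A$ is at most $e^{-\beta(a-\delta)N}$. This gives (8). ∎

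We also use the inequality
$$
\Psi(s+v)\le e^{-sv}\Psi(s)\qquad(s,v\ge0), \tag{9}
$$
which follows by shifting the Gaussian integral.

### Part (a)

Take $0<\delta<\beta/4$ and
$$
a=\beta-2\delta,\qquad A'=\{x\in A:\xi_x>(\beta-\delta)\sqrt N\},\qquad t=e^{\beta(\beta-4\delta)N}.
$$
Conditioning on $\mathcal F$ and using (9), we get $\mathbb Eh(A')\le e^{-a\delta N}$.

A site $x\notin A'$ either has $\xi_x\le b-\delta\sqrt N$ or has a neighbour $y$ with $\xi_y>\delta\sqrt N$. By (2) and independence,
$$
\mathbb E\sum_{x\notin A'}w_x\le(N+1)\Psi(\delta\sqrt N)\,m .
$$
Together with (4) and (8), this gives
$$
\mathbb E[1-d(t)]\le5(N+1)e^{-\delta^2N/2}+e^{-N^2}+e^{-a\delta N}+e^{-\beta\delta N}.
$$
The right side is summable in $N$, so $d(t)\to1$ almost surely. Since $\delta$ can be arbitrarily small, the first assertion follows. The two limits then follow from Theorem 1.

### Part (b)

We exhibit an event of probability greater than $e^{-cN}$ on which one trap carries almost all the Gibbs mass, while the chain is likely to fall into a different trap.

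Put $I(s)=(s^2-\beta_c^2)/2$, so that $2^N\Psi(s\sqrt N)=e^{-I(s)N+o(N)}$ for fixed $s>0$. As before, let $a_*=(\beta^2+\beta_c^2)/(2\beta)\ge\beta_c$. Then $I(a_*)=c_*$ and $m=e^{\beta a_*N}$.

Fix an integer $k$ with $1-1/k>\varepsilon$. Set $a=\beta_c+3\delta$ and $a'=a_*+4\delta$. Since $c>c_*$, we can choose $\delta>0$ so small that
$$
(k-1)I(a)+I(a')<c. \tag{10}
$$

Consider the $\mathcal F$-measurable event
$$
G=\Big\{|A|=k,\ \sum_{x\notin A}w_x\le Nm\Big\}.
$$
To bound its probability from below, take a set $K$ of $k$ pairwise nonadjacent sites. There are $(1-o(1))2^{kN}/k!$ such sets. Suppose that $\xi_x>a\sqrt N$ on $K$, and that:

- $\xi_y\le\delta\sqrt N$ at all neighbours of $K$;
- $\xi_y\le a\sqrt N$ for all $y\notin K$;
- $\sum_{y\notin K}w_y\le Nm$.

Then $A=K$ and $G$ occurs. The three listed conditions are independent of the values on $K$. They fail with total probability at most
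$$
kN\Psi(\delta\sqrt N)+2^N\Psi(a\sqrt N)+1/N=o(1).
$$
The events for different $K$ are disjoint, so $\mathbb P(G)\ge e^{-kI(a)N-o(N)}$.

On $G$, let $z$ be the first site of $A$, in a fixed order, that minimizes $h$. Then $z$ is $\mathcal F$-measurable and $h(z)\le1/k$. Let $G'\subset G$ be the event that, in addition,
$$
\xi_z>a'\sqrt N\qquad\text{and}\qquad\xi_x\le a\sqrt N+1\ \text{ for all }x\in A\setminus\{z\}.
$$
By Lemma 4 and (9),
$$
\mathbb P(G'\mid G)=(1-o(1))\,\frac{\Psi(a'\sqrt N)}{\Psi(a\sqrt N)}=e^{-(I(a')-I(a))N+o(N)} .
$$
Hence (10) gives $\mathbb P(G')>e^{-cN}$ for large $N$.

Since $a'>\max(a,a_*)$, on $G'$ we have
$$
Z-w_z\le Ne^{\beta a_*N}+ke^{\beta aN+b}=o(e^{\beta a'N}).
$$
So $\pi(z)=1-o(1)$, uniformly on $G'$. Apply (8) with $A'=\{z\}$ and $t=e^{\beta(\beta_c+\delta)N}$. On $G'$, for large $N$,
$$
d(t)\ge1-o(1)-1/k-e^{-\beta\delta N}>\varepsilon .
$$
Since $d$ is nonincreasing, $T_N(\varepsilon,c)\ge e^{\beta(\beta_c+\delta)N}$ for all large $N$. ∎
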